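\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Constructions of Exactly Uniform\\ Random Subproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
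List some elements of a finite group \(G\), keep or discard each one by
tossing its own biased coin, and multiply those that remain. For which groups
can the product be exactly uniform, and how many coins does it take?

We prove that this is possible precisely when \(G\) has no nontrivial quotient
of odd order, and that \(O(\log|G|)\) coins then suffice. The bound is optimal
up to the absolute constant.
\end{abstract}

\section{Introduction}

Let \(g_1,\ldots,g_k\) be elements of a finite group \(G\), and let
\(\varepsilon_1,\ldots,\varepsilon_k\) be independent random bits with
arbitrary biases. The element
\[
  g_1^{\varepsilon_1}g_2^{\varepsilon_2}\cdots g_k^{\varepsilon_k}
\]
is a \emph{random subproduct}. The group is \emph{mixable} if some random
subproduct is exactly uniform on \(G\). The least possible \(k\) is the
\emph{mixing length} \(\ell(G)\). All logarithms are to base two. Since \(k\)
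bits have \(2^k\) outcomes, \(\ell(G)\geq\log|G|\).

These notions are due to Amir, Blachar, Ghosh, and Vishne~\cite{abgv}, who
generalized the problem of shuffling cards perfectly with lazy
swaps~\cite{fitzsimons,angel-holroyd}. They showed that a nontrivial quotient
of odd order prevents mixability, and left open whether anything else does.
We show that nothing else does, and we determine the mixing length of every
mixable group up to an absolute constant factor.

\subsection{Our results}

\paragraph{A pentagon example.}
Label the vertices of a pentagon by \(1,\ldots,5\) modulo five, and place five
units of mass on vertex \(2\). Apply the reflections \(x\mapsto5-x\),
\(x\mapsto4-x\), and \(x\mapsto6-x\) with probabilities \(3/5\), \(2/3\), and
\(1/2\), respectively. The mass evolves as
\[
  (0,5,0,0,0)\longrightarrow(0,2,3,0,0)\longrightarrow(2,2,1,0,0)
  \longrightarrow(1,1,1,1,1).
\]
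Precede these steps by a fair toss for the reflection that fixes vertex \(2\).
The four coins then produce a uniform element of the dihedral group of order
ten, and four is the minimum. Neither a fair coin nor any rotation could have
been used for all the steps: the biases and the reflections both matter.

\paragraph{The elementary construction.}
Our first construction adapts an idea that Gaven\v{c}iak, Haeupler, and
Rozho\v{n}~\cite{dice} use to build permutation-fair dice. They obtain exact
positive weights by adding a small correction to a uniform rule, spreading the
correction over the whole support. They also turn nearly exact rules into
exact ones by perturbing free parameters.

On a group, the uniform rule sums every nontrivial irreducible representation
to zero. A small correction of it therefore represents any small matrix with
positive weights. We toss one coin for each group element, with biases given
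by these weights, and remove the higher-order error by a perturbation. This
gives enough control to annihilate the representation one dimension at a time.

\begin{theorem}[Elementary construction
  (informal version of Theorem~\ref{thm:criterion})]
A finite group is mixable if and only if it has no nontrivial quotient of odd
order.
\end{theorem}

In particular, all nonabelian finite simple groups are mixable. This
construction spends many coins on every irreducible representation, so it is
far from the counting bound.

\paragraph{The Euclidean construction.}
Read the pentagon example backwards. The nonzero masses form two flat steps,
whose lengths are \((2,3)\), \((2,1)\), \((1,1)\), and \((1,0)\). This is a run
of Euclid's algorithm, and every run gives such a sequence of coins. A
pigeonhole argument finds a run of length \(O(\log p)\) that mixes a
\(p\)-gon. We then reuse this one rule in every odd layer of a group.

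\begin{theorem}[Euclidean construction
  (informal version of Corollary~\ref{cor:solvable})]
Every solvable mixable group has mixing length at most \(13\log|G|\).
\end{theorem}

\paragraph{The optimal length.}
The same argument reduces the general case to quasisimple groups. In a group
of Lie type, the solvable case lets us average over root subgroups cheaply.
After this averaging, the remaining conditions on the biases lie in the Hecke
algebra, where they have an explicit positive solution.

\begin{theorem}[Optimal length
  (informal version of Theorem~\ref{thm:main})]
There is an absolute constant \(C\) such that every mixable group satisfies
\[
  \log|G|\leq\ell(G)\leq C\log|G|.
\]
\end{theorem}

Only this last theorem depends on the classification of finite simple groups.
We do not compute \(C\), because finitely many groups are handled by the
elementary construction.

\paragraph{Roadmap.}
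Section~\ref{sec:first} sets up the group algebra and gives the elementary
construction. Section~\ref{sec:second} gives the Euclidean construction and
the reduction to quasisimple groups. Section~\ref{sec:simple} treats those
groups and completes the length bound. Section~\ref{sec:actions} characterizes
the group actions that can be mixed. Appendix~\ref{app:hecke} contains the
calculation in the Hecke algebra.

\subsection{Related work}

Approximate uniformity has no algebraic obstruction. Erd\H{o}s and
R\'enyi~\cite{erdos-renyi} showed that subproducts of \(O(\log|G|)\) random
elements of an abelian group, taken with fair coins, are nearly uniform.
Babai~\cite{babai} used such subproducts for random generation in general
groups. Theorem~\ref{thm:main} says that the same order of length gives exact
uniformity whenever exact uniformity is possible at all.

The closest earlier work is that of Amir, Blachar, Ghosh, and
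Vishne~\cite{abgv}. Besides the odd-order obstruction, they prove mixability
for \(2\)-groups, symmetric groups, finite Coxeter groups, and a number of
simple groups, including the alternating ones. They also give bounds on the
mixing lengths of such groups. Our Lemmas~\ref{lem:obstruction},
\ref{lem:extension}, and~\ref{lem:alternating} are essentially theirs, and we
include the short proofs for completeness. We know of no earlier proof of the
general criterion or of a general logarithmic length bound. Sampling along a
chain of subgroups goes back to Diaconis and Shahshahani~\cite{subgroup}.

In the original shuffling problem, \(G=S_n\) and every \(g_i\) must be a
transposition. Angel and Holroyd~\cite{angel-holroyd} studied shuffles of
length \(\binom n2\), and Groenland, Johnston, Radcliffe, and
Scott~\cite{gjrs} improved that length by a constant factor. We allow
arbitrary group elements, so our results do not address this restricted
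problem.

Several ingredients are classical. The passage from positive directions to a
neighborhood of the identity in Lemma~\ref{lem:neighborhood} is a standard
kind of argument for Lie semigroups~\cite{hhl}. The rank reduction that
follows it is familiar from synchronizing automata. The products in
Appendix~\ref{app:hecke} are the Yang--Baxter elements studied by
Cherednik~\cite{cherednik} and by Lascoux, Leclerc, and Thibon~\cite{llt}.
Diaconis and Ram~\cite{diaconis-ram} used products of Hecke generators as
Markov chains.

\section{Mixing words and elementary construction}\label{sec:first}

\subsection{Words and their properties}

We identify a probability measure \(\mu\) on \(G\) with the element
\(\sum_g\mu(g)g\) of \(\R[G]\). Multiplication then corresponds to multiplying
independent samples. For a subgroup \(H\), let \(e_H\) be the uniform measure
on \(H\). A measure \(\mu\) is \emph{left \(H\)-invariant} if \(h\mu=\mu\) for
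all \(h\in H\), or equivalently if \(e_H\mu=\mu\).

\begin{definition}[Coins and words]
A \emph{coin} is a measure \((1-\theta)+\theta g\) with \(g\in G\) and
\(0\leq\theta\leq1\). A \emph{word} \(\mu\) of length \(|\mu|=k\) is a product
of \(k\) coins.
\end{definition}

Thus \(\ell(G)\) is the least length of a word equal to \(e_G\). Every group
element is itself a coin. We use three elementary facts without further
comment. If \(g\) normalizes \(H\), then \(ge_H=e_Hg\). If \(HK\) is a
subgroup, then \(e_He_K=e_{HK}\). Finally, \(\mu e_H=e_G\) exactly when
\(\mu\) carries the point mass at \(H\) to the uniform measure on \(G/H\).

\begin{definition}[Admissible group]
Let \(G^*\) be the subgroup generated by the elements of \(G\) whose orders
are powers of two, which we call \emph{\(2\)-elements}. The group \(G\) is
\emph{admissible} if \(G^*=G\).
\end{definition}

The subgroup \(G^*\), often written \(O^{2'}(G)\), is characteristic and
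admissible. It is the smallest normal subgroup of odd index. Hence \(G\) is
admissible exactly when it has no nontrivial quotient of odd order. Quotients
of admissible groups are admissible.

\begin{lemma}[The obstruction; cf.\ \cite{abgv}]\label{lem:obstruction}
If \(Q\) has odd order, then every word is invertible in \(\R[Q]\).
Consequently, every mixable group is admissible.
\end{lemma}

\begin{proof}
In the regular representation, a coin has eigenvalues
\(1-\theta+\theta\zeta\), where \(\zeta\) is a root of unity of odd order.
These are nonzero because \(\zeta\neq-1\). A word equal to \(e_G\) projects to
a word equal to \(e_Q\) in every quotient \(Q\), and \(e_Q\) is invertible only
when \(Q\) is trivial.
\end{proof}

\begin{lemma}[Extensions; cf.\ \cite{abgv}]\label{lem:extension}
Let \(K\) be normal in \(G\), and let \(\nu\) be a left \(K\)-invariant word in
\(G\). Then
\[
  \ell(G/K)\leq\ell(G)\leq|\nu|+\ell(G/K).
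\]
\end{lemma}

\begin{proof}
Projecting a word gives the first inequality. For the second, lift a word
equal to \(e_{G/K}\), coin by coin, to a word \(\mu\) in \(G\). Then
\(e_K\mu=e_G\). Since \(e_K\) is central, \(\nu=\nu e_K\), and so
\(\nu\mu=\nu e_G=e_G\).
\end{proof}

\subsection{The first construction: correcting the uniform rule}

Fix a nontrivial irreducible real representation \(\rho\) of \(G\) on a space
\(V\). Let \(A=\rho(\R[G])\), and let
\[
  \Sigma=\{c\rho(\mu):c>0,\ \mu\text{ is a word}\}.
\]
This is a multiplicative semigroup in \(A\). It contains \(I+y\rho(g)\) for
all \(y\geq0\) and \(g\in G\). Positive scalar factors are harmless, because
our goal is to show that \(0\in\Sigma\).

\begin{lemma}[Positive weights and exact correction]\label{lem:neighborhood}
The semigroup \(\Sigma\) contains a neighborhood of \(I\) in \(A\).
\end{lemma}

\begin{proof}
Choose linear functionals \(\sigma_g\) on \(A\) such that
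\(a=\sum_g\sigma_g(a)\rho(g)\) for all \(a\in A\). Fix a norm on \(A\), and
choose \(r>0\) such that \(|\sigma_g(a)|\leq1/2\) for all \(g\) whenever
\(\|a\|\leq r\). On this ball the weights \(y_g(a)=1+\sigma_g(a)\) are
positive. Since \(\sum_g\rho(g)=0\), they satisfy
\[
  \sum_{g\in G}y_g(a)\rho(g)=a.
\]
Order the elements of \(G\) arbitrarily. For \(0<\delta\leq1\), expansion gives
\[
  \prod_{g\in G}\bigl(I+\delta y_g(a)\rho(g)\bigr)
  =I+\delta a+\delta^2E_\delta(a).
\]
The left side belongs to \(\Sigma\). The map \(E_\delta\) is continuous, takes
values in \(A\), and is bounded on the ball uniformly in \(\delta\).

Fix \(\delta\) so small that \(\|\delta E_\delta(a)\|\leq r/2\) on the ball.
If \(b\in A\) and \(\|b\|\leq r/2\), then \(a\mapsto b-\delta E_\delta(a)\)
maps the ball into itself. Brouwer's theorem gives a fixed point, at which the
product above equals \(I+\delta b\).
\end{proof}

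\begin{lemma}[Moving a vector]\label{lem:move}
For all nonzero \(v,w\in V\), there is \(M\in\Sigma\) with \(Mv=\pm w\).
\end{lemma}

\begin{proof}
Let \(\Gamma\) be the identity component of the group of units of \(A\). A
connected group is generated, as a semigroup, by any neighborhood of the
identity. Hence \(\Gamma\subseteq\Sigma\) by Lemma~\ref{lem:neighborhood}.

For \(v\neq0\), irreducibility makes the linear map \(a\mapsto av\) from \(A\)
to \(V\) surjective, and therefore open. Since \(\Gamma\) is open in \(A\), all
its orbits on \(V\setminus\{0\}\) are open. Each orbit is thus a union of
connected components. There is only one component if \(\dim V\geq2\). If
\(\dim V=1\), there are two, and they are negatives of each other.
\end{proof}

\begin{theorem}[Elementary construction]\label{thm:criterion}
A finite group is mixable if and only if it is admissible.
\end{theorem}

\begin{proof}
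Necessity is Lemma~\ref{lem:obstruction}. Let \(G\) be admissible, and let
\(\rho\) be as above. The nontrivial quotient \(\rho(G)\) has even order, so
some \(\rho(g)\) is an involution. The matrix \(P=I+\rho(g)\) lies in
\(\Sigma\) and annihilates a nonzero vector \(w\).

Choose \(X\in\Sigma\) of minimum rank. Suppose its image contains a vector
\(v\neq0\), and choose \(M\in\Sigma\) with \(Mv=\pm w\). Then \(PM\)
annihilates \(v\), so \(PMX\in\Sigma\) has smaller rank than \(X\). This is
impossible, and hence \(X=0\). We obtain a word \(\mu_\rho\) with
\(\rho(\mu_\rho)=0\).

Multiply the words \(\mu_\rho\) over all nontrivial irreducible real
representations. The product agrees with \(e_G\) in each of them and in the
trivial representation. Since \(\R[G]\) is semisimple, it equals \(e_G\).
\end{proof}

\section{The second construction: Euclid's algorithm}\label{sec:second}

We now aim for logarithmic length. The basic case is the dihedral group
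\(D_p\) of order \(2p\), where \(p\) is an odd prime.

\subsection{A lazy reflection undoes one subtraction}

For coprime integers \(u,v\geq0\), let \(d(u,v)\) count the steps of the
subtractive Euclidean algorithm. That is, \(d\) is symmetric, \(d(1,0)=0\), and
\[
  d(u,v)=1+d(u,v-u)\qquad(1\leq u\leq v).
\]
For arbitrary coprime integers, put \(d(u,v)=d(|u|,|v|)\).

A \emph{staircase of type \((u,v)\)} is a probability measure on an interval of
\(u+v\) integers that has one positive value on the first \(u\) points and one
positive value on the last \(v\) points. The two values may be equal. The
reflections \(x\mapsto c-x\), for \(c\in\Z\), act on measures on \(\Z\), and so
do the corresponding coins.

\begin{lemma}[Staircases]\label{lem:staircase}
If \(u,v\) are coprime, then every staircase of type \((u,v)\) is obtained from
a point mass by applying \(d(u,v)\) coins whose elements are reflections.
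\end{lemma}

\begin{proof}
We use induction on \(d(u,v)\). If \(uv=0\), the staircase is a point mass.
Otherwise we may assume, by mirror symmetry, that \(1\leq u\leq v\). Let the
values be \(x\) on the first \(u\) points and \(y\) on the last \(v\) points.

Let \(f\) equal \(x+y\) on the first \(u\) points, \(y\) on the next \(v-u\)
points, and zero elsewhere. This is a staircase of type \((u,v-u)\). Reflect
the original interval with probability \(y/(x+y)\). The resulting values are
\(x\) on the first \(u\) points, \(y\) on the middle \(v-u\) points, and \(y\)
on the last \(u\) points, as required.
\end{proof}

\subsection{A short run of the algorithm}

The uniform measure on \(u+v\) consecutive integers is a staircase. It is
uniform modulo \(p\) as soon as \(p\) divides \(u+v\). Allowing any multiple of
\(p\) makes a short run easy to find.

\begin{lemma}\label{lem:short-run}
Let \(p\) be an odd prime and \(k=\lceil\log(p+2)\rceil\). There are coprime
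positive integers \(u,v\) with \(p\mid u+v\) and \(d(u,v)\leq2k+1\).
\end{lemma}

\begin{proof}
A \emph{move} sends a primitive vector \((a,b)\) to \((a\pm b,b)\) or to
\((a,b\pm a)\). We first check that a move increases \(d\) by at most one. By
symmetry, it suffices to take \(a,b\geq0\) and consider \((a+b,b)\) and
\((|a-b|,b)\). The check is immediate if \(ab=0\), so let \(a,b\geq1\). Then
\(d(a+b,b)=d(a,b)+1\). If \(a\geq b\), then \(d(a-b,b)=d(a,b)-1\). If \(a<b\),
then \(d(b-a,b)=1+d(b-a,a)=d(a,b)\).

Starting from \((1,1)\), the \(2^k\) sequences of \(k\) additive moves give
distinct positive primitive vectors, since the larger coordinate identifies
the last move. The projective line over \(\F_p\) has \(p+1<2^k\) points. Hence
two of these vectors, say \(M(1,1)\) and \(M'(1,1)\) with
\(M,M'\in\SL_2(\Z)\), are proportional modulo \(p\). Put
\[
  (a,b)=(M')^{-1}M(1,1).
\]
Then \(a\equiv b\pmod p\). We have \(a\neq b\), since otherwise
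\((a,b)=\pm(1,1)\) and the two positive vectors would coincide. The vector
\((a,b)\) is \(2k\) moves from \((1,1)\), so \(d(a,b)\leq2k+1\).

Thus \(m=|a-b|\) is a positive multiple of \(p\), coprime to \(b\), with
\(d(m,b)\leq2k+2\). Let \(v\in\{1,\ldots,m-1\}\) be the residue of \(|b|\)
modulo \(m\), and put \(u=m-v\). The run from \((m,|b|)\) passes through
\((m,v)\) and then \((u,v)\). Hence \(d(u,v)\leq2k+1\).
\end{proof}

\begin{proposition}[Dihedral groups]\label{prop:dihedral}
For every odd prime \(p\), we have \(\ell(D_p)\leq6\log p\).
\end{proposition}

\begin{proof}
Combine Lemmas~\ref{lem:staircase} and~\ref{lem:short-run}, and reduce modulo
\(p\). We get a word \(\mu\) in \(D_p\), of length at most \(2k+1\), that
carries a point mass to the uniform measure on \(\Z/p\Z\). The stabilizer \(H\)
of that point has order two. Thus \(e_H\) is a coin and \(\mu e_H=e_{D_p}\).
Finally, \(2k+2\leq\log\bigl(16(p+2)^2\bigr)\leq6\log p\).
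\end{proof}

\subsection{Reusing the dihedral rule in every odd layer}

A subgroup of odd order cannot be mixed on its own. Each use of
Proposition~\ref{prop:dihedral} brings along an average over an involution,
which could spoil later steps. The next lemma arranges the steps so that it
does not. We write \(x^g=g^{-1}xg\).

\begin{lemma}[An odd layer]\label{lem:odd-layer}
Suppose that \(G\) is generated by involutions and has a noncentral solvable
normal subgroup of odd order. Then there are a nontrivial normal subgroup
\(K\) of \(G\) and a left \(K\)-invariant word of length at most \(13\log|K|\).
\end{lemma}

\begin{proof}
Inside the given subgroup, choose \(R\) minimal among the noncentral normal
subgroups of \(G\). Every proper characteristic subgroup of \(R\) is then
central in \(G\). In particular \(R'\) is central, so \(R\) is nilpotent. One
of its Sylow subgroups is noncentral, so \(R\) is a \(p\)-group for an odd
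prime \(p\). Its Frattini subgroup is central as well.

For an involution \(w\in G\), put \(R_w=\{x^{-1}x^w:x\in R\}\). Every element
of \(R_w\) is inverted by \(w\), so it is central only if it is trivial. Some
\(R_w\) is nontrivial, since \(R\) is noncentral and involutions generate
\(G\). The sets \(R_w\) therefore generate a noncentral normal subgroup, which
must be \(R\). If \(a\in R_w\), then \(a^p\) is both central and inverted by
\(w\), so \(a^p=1\). Hence \(\gen{a,w}\cong D_p\) whenever \(1\neq a\in R_w\).

Suppose first that \(R\) is nonabelian. Then there are an involution \(w\) and
elements \(a\in R_w\) and \(y\in R\) such that \(a^y=az\) with \(z\neq1\). The
element \(z\in R'\) is central in \(G\), and it has order \(p\) because \(a\)
and \(az\) do. Put \(D=\gen{a,w}\). Then
\[
  e_D\,y^{-1}e_D
  =e_{\gen w}\,e_{\gen a}\,e_{\gen{az}}\,y^{-1}e_{\gen w}
  =e_{\gen w}\,e_{\gen{a,z}}\,y^{-1}e_{\gen w}.
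\]
This word is left invariant under the central subgroup \(K=\gen z\). Its
length is at most \(12\log p+1\leq13\log|K|\).

Now suppose that \(R\) is abelian. It is then an \(\F_p\)-vector space, spanned
by the subspaces \(R_w\). Choose involutions \(w_1,\ldots,w_r\) such that the
subspaces \(K_i=R_{w_1}\cdots R_{w_i}\) increase strictly from \(K_0=1\) to
\(K_r=R\). Choose \(A_i\leq R_{w_i}\) with \(K_i=K_{i-1}\times A_i\). Since
\(w_i\) inverts \(A_i\), multiplying over a basis of \(A_i\) gives
\[
  \nu_i:=\prod_a e_{\gen{a,w_i}}=e_{A_i}e_{\gen{w_i}}.
\]
This is a word of length at most \(6\log|A_i|\). We claim that
\begin{equation}\label{eq:layers}
  \nu_1\cdots\nu_i=e_{K_i}\,e_{\gen{w_1}}\cdots e_{\gen{w_i}}.
\end{equation}
Assume this for \(i\), and multiply by \(\nu_{i+1}\). For \(j\leq i\), the
involution \(w_j\) normalizes every subgroup of \(R\) containing \(R_{w_j}\),
and hence both \(K_i\) and \(K_{i+1}\). We may therefore move \(e_{K_i}\) to
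the right, combine it with \(e_{A_{i+1}}\) to form \(e_{K_{i+1}}\), and move
the result back. This proves~\eqref{eq:layers} by induction. For \(i=r\), we
get a left \(R\)-invariant word of length at most \(6\log|R|\), and we take
\(K=R\).
\end{proof}

A group is \emph{quasisimple} if it is perfect and its quotient by the center
is simple.

\begin{theorem}[Reduction to quasisimple groups]\label{thm:reduction}
Let \(G\) be admissible and \(C\geq13\). Suppose that
\(\ell(L)\leq C\log|L|\) for every quasisimple group \(L\) such that \(|Z(L)|\)
is odd and \(L/Z(L)\) is a composition factor of \(G\). Then
\(\ell(G)\leq C\log|G|\).
\end{theorem}

\begin{proof}
We use induction on \(|G|\), the trivial group being immediate. The hypothesis
passes to quotients and to admissible normal subgroups. By
Lemma~\ref{lem:extension}, it suffices to find a nontrivial normal subgroup
\(K\) and a left \(K\)-invariant word of length at most \(C\log|K|\).

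If \(G\) has a proper normal subgroup \(H\) of even order, take \(K=H^*\) and
use the word \(e_K\) supplied by induction. Otherwise, every proper normal
subgroup lies in the largest normal subgroup \(O\) of odd order. In
particular, the involutions generate \(G\), and \(G/O\) is simple. The group
\(O\) is solvable by the odd order theorem~\cite{feit-thompson}. If it is
noncentral, Lemma~\ref{lem:odd-layer} applies.

It remains to consider central \(O\). If \(G/O\) has order two, then \(G\) is
abelian and generated by involutions. Thus \(O=1\) and \(\ell(G)=1\).
Otherwise \(G/O\) is nonabelian, so \(G'\not\leq O\) and hence \(G'=G\). Then
\(G\) is quasisimple with center \(O\), and the hypothesis applies.
\end{proof}

\begin{corollary}[Solvable groups]\label{cor:solvable}
Every solvable admissible group satisfies \(\ell(G)\leq13\log|G|\).
\end{corollary}

\section{Mixing lengths of quasisimple groups}\label{sec:simple}

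All implied constants in this section are absolute.

\begin{theorem}[Optimal length]\label{thm:main}
There is an absolute constant \(C\) such that every finite group \(G\) with no
nontrivial quotient of odd order satisfies
\[
  \log|G|\leq\ell(G)\leq C\log|G|.
\]
\end{theorem}

Theorem~\ref{thm:criterion} disposes of any finite list of quasisimple groups.
We treat the infinite families and finish the proof in
Section~\ref{sec:completion}.

\subsection{Alternating groups}

\begin{lemma}[cf.\ \cite{abgv}]\label{lem:alternating}
For \(n\geq5\), we have \(\ell(A_n)=O(\log|A_n|)\).
\end{lemma}

\begin{proof}
Let \(n\geq6\), and place mass \(n\) on one of the \(n\) points. At most
\(\log n\) lazy transpositions split this mass into the powers of two in the
binary expansion of \(n\), each on its own point. Next, use one fair coin to
exchange all points of mass at least two with distinct empty points. There are
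enough empty points because the masses are integers with sum \(n\). After at
most \(\log n\) such halvings, every mass equals one.

At every stage two points have equal mass, since \(n\) distinct nonnegative
integers have sum greater than \(n\). First transposing these two points
changes the parity of a permutation without changing its effect on the masses.
So all the permutations can be taken to be even. Hence
\(\ell(A_n)\leq2\log n+\ell(A_{n-1})\), and \(\ell(A_5)\) is finite by
Theorem~\ref{thm:criterion}.
\end{proof}

\subsection{Mixing the flags of a group of Lie type}

Let \(G\) be a universal (simply connected) finite group of Lie type, possibly
twisted, in characteristic \(p\) and with field parameter \(q\). Let
\(B=U\rtimes T\) and \(N\) form its standard BN-pair. Write \(W=N/T\) for the
Weyl group and \(S\) for its set of simple reflections. The \emph{rank} is
\(|S|\).

For \(s\in S\), choose a representative \(n_s\in N\). Let \(U_s\) be the
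corresponding root subgroup and \(q_s=|U_s|\). Let \(G_s\) be the group
generated by \(U_s\) and its opposite root subgroup. We use the following
standard facts; see~\cite{carter,steinberg}, \cite[Chapter~2]{gls},
and~\cite[Section~8.4]{geck-pfeiffer}.

\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=*,itemsep=.35em]
  \item The group \(U\) is a \(p\)-group generated by some \(N\)-conjugates of
    the \(U_s\). The group \(T\) is abelian and normalizes each \(U_s\) and
    \(G_s\). The group \(U_s\) acts transitively on the \(q_s\) cosets in
    \(Bn_sB/B\). If \(s_1\cdots s_m\) is a reduced expression for the longest
    element of \(W\), then \(|U|=\prod_kq_{s_k}\).
  \item Each \(G_s\) is one of the rank-one groups \(\SL_2(r)\), \(\SU_3(r)\),
    \({}^2B_2(r)\), \({}^2G_2(r)\), and the last occurs only if \(G=G_s\). Its
    standard Borel subgroup is \(U_s(T\cap G_s)\), and \(|G_s|\leq q_s^3\).
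    The subgroups \(T\cap G_s\) generate \(T\).
  \item In the algebra \(e_B\R[G]e_B\), whose unit \(e_B\) we write as \(1\),
    the elements \(\tau_s=q_se_Bn_se_B\) satisfy the braid relations of \(W\)
    and
    \[
      \tau_s^2=(q_s-1)\tau_s+q_s.
    \]
    We have \(q_s=q_t\) when \(st\) has order three. The subgroups
    \(P_s=B\cup Bn_sB\) generate \(G\). In rank at least three, \(W\) is the
    Weyl group of a crystallographic root system, and every product \(st\) has
    order at most four.
\end{enumerate}

Call \(G\) \emph{ordinary} unless it is \({}^2G_2(3)\), or \(\Sp_{2n}(q)\) with
\(n\geq1\) and \(q\equiv3\pmod4\). Here \(\Sp_2=\SL_2\), and type \(B_2\) is
regarded as \(\Sp_4\).

\begin{lemma}[Covering a root subgroup]\label{lem:root}
If \(G\) is ordinary, then for every \(s\in S\) there is an admissible subgroup
\(M_s\) with
\[
  U_s\leq M_s\leq U_sT,\qquad |M_s|\leq q_s^4.
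\]
Moreover, \(U\leq B^*\).
\end{lemma}

\begin{proof}
If \(p=2\), take \(M_s=U_s\). For odd \(p\), we find an element \(t\in T\) of
order at most \(q_s^3\) that inverts \(U_s/U_s'\). After replacing \(t\) by an
odd power, we may assume that it is a \(2\)-element. Since \(U_s'\) lies in
the Frattini subgroup of \(U_s\), we have \([U_s,t]=U_s\). Thus
\(M_s=U_s\gen t\) is generated by conjugates of \(t\), and is admissible.

If \(G_s=\SU_3(r)\), take \(t=\diag(-1,1,-1)\) in \(G_s\). If \(G={}^2G_2(r)\)
with \(r\geq27\), take the involution of \(T\). In the standard coordinates on
\(U\), it acts by \((x,y,z)\mapsto(-x,y,-z)\), and \(U'\) is the subgroup
\(x=0\); see~\cite{ward}.

In the remaining case \(G_s\) has type \(\SL_2\), and \(s\) corresponds to an
orbit of mutually orthogonal simple roots under the diagram symmetry
\(\sigma\). (The symmetry is trivial for untwisted groups.) Fix a root
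\(\alpha\) in this orbit. Then \(U_s\) is the additive group of a field, on
which \(t\in T\) acts as multiplication by \(\alpha(t)\). We need
\(\alpha(t)=-1\). If \(G=\Sp_{2n}(q)\), then \(q\equiv1\pmod4\), and
\(t=\alpha^\vee(\sqrt{-1})\) works.

In every other Dynkin diagram, \(\alpha\) has a neighbor \(\beta\) for which
\(\gen{\alpha,\beta^\vee}\) is odd. Let \(k\leq3\) be the size of the orbit of
\(\beta\). For each \(\lambda\in\F_{q^k}^\times\), the group \(T\) contains
\[
  t=\prod_{i=0}^{k-1}(\sigma^i\beta)^\vee\bigl(\lambda^{q^i}\bigr),
\]
which has order less than \(q^3\leq q_s^3\). If \(\beta\) is the only neighbor
of \(\alpha\) in that orbit, take \(\lambda=-1\). Otherwise, the diagram is
simply laced and every member of the orbit is a neighbor of \(\alpha\). Then
\(\alpha(t)\) is the inverse of the norm of \(\lambda\) to \(\F_q\), and we
take \(\lambda\) of norm \(-1\).

Finally, if \(n\in N\) and \(U_s^n\leq U\), then \(M_s^n\leq U_s^nT\leq B\).
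Since \(M_s^n\) is admissible, \(U_s^n\leq B^*\). By (L1), \(U\leq B^*\).
\end{proof}

The next identity supplies the biases. It is proved in
Appendix~\ref{app:hecke}.

\begin{lemma}[Positive factorization]\label{lem:hecke}
There are a reduced expression \(s_1\cdots s_m\) for the longest element of
\(W\) and positive numbers \(c_1,\ldots,c_m\) such that
\[
  \prod_{k=1}^m\frac{\tau_{s_k}+c_k}{q_{s_k}+c_k}=e_G.
\]
\end{lemma}

\begin{proposition}[Reduction to the torus]\label{prop:torus}
If \(G\) is ordinary and \(\eta\) is a left \(T\)-invariant word, then
\[
  \ell(G)\leq|\eta|+O(\log|G|).
\]
\end{proposition}

\begin{proof}
Use the factorization of Lemma~\ref{lem:hecke}. For each \(k\), write
\(s=s_k\) and put
\[
  \nu_k=e_{M_s}\,\frac{c_k+q_sn_s}{c_k+q_s}.
\]
The fraction is a coin in \(\R[G]\). The group \(M_s\) is solvable and
admissible, so Corollary~\ref{cor:solvable} makes \(\nu_k\) a word of length at
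most \(1+52\log q_s\). By (L1), the word \(\nu=\nu_1\cdots\nu_m\) has length at
most \(53\log|U|\).

Since \(U_s\leq M_s\leq B\), we have \(e_{M_s}e_B=e_B\) and
\(e_{M_s}n_se_B=e_Bn_se_B\). Thus
\[
  \nu_ke_B=\frac{\tau_s+c_k}{q_s+c_k}=e_B\nu_ke_B.
\]
Applying this from right to left gives \(\nu e_B=\prod_k(\nu_ke_B)=e_G\).

By Corollary~\ref{cor:solvable}, \(e_{B^*}\) is a word of length at most
\(13\log|B|\). Lemma~\ref{lem:root} gives \(B^*T=B\). Therefore
\[
  \nu\,e_{B^*}\,\eta=\nu\,e_{B^*}e_T\,\eta=\nu\,e_B\,\eta=e_G.\qedhere
\]
\end{proof}

\subsection{Groups of rank one}

\begin{lemma}\label{lem:rank-one}
Let \(G\) have rank one, with \(G\neq{}^2G_2(3)\). Then \(T\leq G^*\) and
\(\ell(G^*)=O(\log|G|)\).
\end{lemma}

\begin{proof}
We first construct a left \(T\)-invariant word \(\eta\) of length
\(O(\log|G|)\). In \(\SL_2(q)\), every element of \(N\setminus T\) has square
\(-I\). In the Suzuki and Ree groups, \(N\) is dihedral. In all three cases,
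\(N\) is solvable and generated by the \(2\)-elements in \(N\setminus T\). Take
\(\eta=e_N\).

For \(\SU_3(q)\), use a basis \(v_1,v_2,v_3\) in which the Hermitian form is
antidiagonal. Then
\[
  T=\{\diag(\lambda,\lambda^{q-1},\lambda^{-q}):\lambda\in\F_{q^2}^\times\}.
\]
This cyclic group is generated by its Sylow \(2\)-subgroup \(T_2\) and its
subgroups \(T_-\) and \(T_+\) of orders \(q-1\) and \(q+1\). The group \(T_-\)
lies in the monomial subgroup \(N_1\) of the copy of \(\SL_2(q)\) that acts on
\(\gen{v_1,v_3}\) and fixes \(v_2\). As above, \(N_1\) is solvable and
admissible.

The group \(T_+\) acts by scalars on \(\gen{v_1,v_3}\). It therefore
centralizes \(N_1\) and is diagonal in an orthonormal basis. Let \(N_2\) be the
monomial subgroup of \(\SU_3(q)\) for that basis. It is solvable, and it is
generated by the matrices that fix one basis vector and act on the other two as
\[
  \begin{pmatrix}0&\xi\\-\xi^{-1}&0\end{pmatrix},\qquad \xi^{q+1}=1.
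\]
These are \(2\)-elements, so \(N_2\) is admissible. Put
\(\eta=e_{T_2}e_{N_1}e_{N_2}\). Each of \(T_2,T_-,T_+\) is absorbed by one of
the three factors and commutes with the preceding ones. Hence \(\eta\) is left
\(T\)-invariant.

In every case, \(T\) is generated by subgroups of admissible subgroups of
\(G\), so \(T\leq G^*\). If \(G\) is ordinary, Proposition~\ref{prop:torus}
gives \(\ell(G)=O(\log|G|)\), and in particular \(G^*=G\). For
\(G=\SL_2(3)\), apply Corollary~\ref{cor:solvable} to \(G^*\).

It remains to treat \(G=\SL_2(q)\) with \(q\equiv3\pmod4\) and \(q\geq7\).
Write \(U=\{u_x:x\in\F_q\}\), where \(u_xu_y=u_{x+y}\). Conjugation by \(T\)
has three orbits on \(U\), corresponding to zero, the nonzero squares, and the
nonsquares. Choose \(\theta\in(0,1)\) with \(\theta(1-\theta)=1/q\), and form
the word of length four
\[
  \mu=(1-\theta+\theta u_1)(1-\theta+\theta u_{-1})\,
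      u_{-1}\,\frac{1+u_2}{2}.
\]
It is symmetric under \(x\mapsto-x\) and gives mass \(1/q\) to \(u_0\). Since
\(-1\) is a nonsquare, the other two orbits receive equal mass. Thus the
average of the \(T\)-conjugates of \(\mu\) is \(e_U\), and
\(e_T\mu e_T=e_B\). It follows that \(e_N\mu e_N=e_Ne_Be_N\).

Let \(Q\) be the normalizer of a nonsplit torus. It is dicyclic of order
\(2(q+1)\), and hence solvable and admissible. Its point stabilizers on \(G/B\)
have order dividing
\[
  \gcd\bigl(2(q+1),q(q-1)\bigr)=2,
\]
so it is transitive on these \(q+1\) points. Therefore \(e_Qge_B=e_G\) for
every \(g\in G\), and
\[
  e_Q\,e_N\,\mu\,e_N=e_Q\,e_N\,e_B\,e_N=e_G.
\]
By Corollary~\ref{cor:solvable}, the left side is a word of length
\(O(\log q)\).
\end{proof}

\subsection{Groups of higher rank}

\begin{lemma}\label{lem:higher-rank}
If \(G\) has rank at least two, then \(\ell(G)=O(\log|G|)\).
\end{lemma}

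\begin{proof}
Suppose that \(G\) is ordinary, and put \(\eta=\prod_{s\in S}e_{G_s^*}\), in
any order. By Lemma~\ref{lem:rank-one} and (L2), this is a word of length
\(O(\sum_s\log q_s)=O(\log|U|)\). An element of \(T\cap G_s\) commutes with
every factor, because \(T\) normalizes each of the groups involved. It is
absorbed by the factor \(e_{G_s^*}\), by Lemma~\ref{lem:rank-one}. These
elements generate \(T\), so \(\eta\) is left \(T\)-invariant.
Proposition~\ref{prop:torus} now applies.

Otherwise, \(G=\Sp_{2n}(q)\) with \(n\geq2\) and \(q\equiv3\pmod4\). The
stabilizer of a nonzero vector is \(H=E\rtimes\Sp_{2n-2}(q)\), where \(E\) is
the Heisenberg group of order \(q^{2n-1}\). The central involution \(w\) of
\(\Sp_{2n-2}(q)\) inverts \(E/E'\), so \(E\gen w\) is solvable and admissible.

Composing the determinant form on \(\F_{q^n}^2\) with the trace to \(\F_q\)
embeds \(\SL_2(q^n)\) in \(G\). This subgroup is transitive on nonzero vectors.
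Consequently,
\[
  e_G=e_{\SL_2(q^n)}\,e_H
     =e_{\SL_2(q^n)}\;e_{E\gen w}\;e_{\Sp_{2n-2}(q)}.
\]
Since \(q^n\geq9\), Lemma~\ref{lem:rank-one} and Corollary~\ref{cor:solvable}
give
\[
  \ell(\Sp_{2n}(q))\leq\ell(\Sp_{2n-2}(q))+O(n\log q).
\]
For \(q\geq7\), stop the recursion at \(\SL_2(q)\). For \(q=3\), stop it at the
quasisimple group \(\Sp_4(3)\), which is mixable by
Theorem~\ref{thm:criterion}. The total length is
\(O(n^2\log q)=O(\log|G|)\).
\end{proof}

\subsection{Completion of the length bound}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound counts the outcomes of the coins. For the upper bound,
Theorem~\ref{thm:reduction} shows that it suffices to prove
\(\ell(L)=O(\log|L|)\) for quasisimple groups \(L\) with center of odd order.

We use the classification of finite simple groups and their Schur
multipliers~\cite[Chapters~5 and~6]{gls}. With finitely many exceptions, such a
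group \(L\) is either an alternating group or a central quotient of a
quasisimple universal group \(\widehat L\) of Lie type. Quasisimple groups are
admissible, so Theorem~\ref{thm:criterion} covers the exceptions.
Lemma~\ref{lem:alternating} covers the alternating groups. In the remaining
case \(|\widehat L|\leq|L|^2\), and Lemmas~\ref{lem:rank-one}
and~\ref{lem:higher-rank} give
\[
  \ell(L)\leq\ell(\widehat L)=O(\log|\widehat L|)=O(\log|L|).\qedhere
\]
\end{proof}

\section{A weaker notion of mixing}\label{sec:actions}

Let \(G\) act transitively on a set \(X\). Call the action \emph{mixable} if
some word carries a point mass to the uniform measure on \(X\). This is what
the first three coins of the pentagon example do.

\begin{corollary}
The action is mixable if and only if \(G^*\) is transitive on \(X\). In that
case, \(O(\log|G^*|)\) coins suffice.
\end{corollary}

\begin{proof}
If \(G^*\) is transitive, use the word \(e_{G^*}\) from
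Theorem~\ref{thm:main}. Otherwise, the group \(G/G^*\) of odd order permutes
the orbits of \(G^*\). There are at least two of these orbits, and they have
equal sizes. By Lemma~\ref{lem:obstruction}, every word acts invertibly on
measures on the set of orbits. It fixes the uniform measure, so it cannot also
send a point mass to that measure.
\end{proof}

\appendix
\section{The positive factorization in the Hecke algebra}\label{app:hecke}

We prove Lemma~\ref{lem:hecke}. For \(c>0\), the element
\((\tau_s+c)/(q_s+c)\) is a probability measure on \(G\). It is therefore
enough to find positive \(c_k\) for which \(\prod_k(\tau_{s_k}+c_k)\) is a
scalar multiple of \(e_G\). We have
\[
  \tau_s+1=(q_s+1)e_{P_s},\qquad \tau_s(\tau_s+1)=q_s(\tau_s+1).
\]
The first identity settles rank one.

\subsection{Rank two}

Let \(S=\{s,t\}\), and let \(m\) be the order of \(st\). Put \(r_k=s\) for even
\(k\) and \(r_k=t\) for odd \(k\). Define
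\[
  v_0=\tau_t+1,\qquad v_{k+1}=\tau_{r_k}v_k\quad(0\leq k\leq m-2),\qquad
  \sigma_k=v_0+\cdots+v_{k-1}.
\]
The sum \(\sigma_m\) contains one product of generators for each element of
\(W\), taken along a reduced expression. By the Bruhat decomposition,
\(\sigma_m=|G:B|\,e_G\).

For \(k\leq m-2\), group the terms of \(\sigma_k\) into pairs
\(v_j+v_{j+1}=(\tau_{r_k}+1)v_j\), where \(j=k-2,k-4,\ldots\). If \(k\) is odd,
then \(v_0=\tau_{r_k}+1\) is left over. In either case,
\(\tau_{r_k}\sigma_k=q_{r_k}\sigma_k\).

Define positive numbers backwards by \(\lambda_{m-1}=1\) and
\(\lambda_k=1+q_{r_k}\lambda_{k+1}\). Then
\[
  \Bigl(\tau_{r_k}+\frac1{\lambda_{k+1}}\Bigr)(\sigma_k+\lambda_kv_k)
  =\frac{\lambda_k}{\lambda_{k+1}}\,(\sigma_{k+1}+\lambda_{k+1}v_{k+1}).
\]
Start from \(\sigma_0+\lambda_0v_0=\lambda_0(\tau_t+1)\), and apply this
identity for \(k=0,\ldots,m-2\). The result is a multiple of \(\sigma_m\). The
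generators used form the reduced expression \(r_{m-2}\cdots r_0t\) for the
longest element.

\subsection{Rank at least three}

Here we use the Yang--Baxter elements~\cite{cherednik,llt} and verify the
relations that we need. Choose a reduced crystallographic root system with
Weyl group \(W\) and simple roots \(\alpha_s\). Let \(z\) be the homomorphism
from its root lattice to the positive reals given by \(z(\alpha_s)=q_s\).

For a reduced expression \(s_1\cdots s_m\) of the longest element, the roots
\(\beta_k=s_1\cdots s_{k-1}\alpha_{s_k}\) are positive, so \(z(\beta_k)>1\).
Put
\[
  c_k=\frac{q_{s_k}-1}{z(\beta_k)-1}>0,\qquad
  Y=\prod_{k=1}^m(\tau_{s_k}+c_k).
\]
We claim that \(Y\) does not depend on the reduced expression.

Any two reduced expressions are connected by braid
moves~\cite[Theorem~1.2.2]{geck-pfeiffer}. A braid move reverses the order of
the roots \(\beta_k\) in its block and leaves the other roots unchanged. Moves
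of length two exchange commuting factors. For the other moves, write
\(f(x)=1/(x-1)\) and \(\kappa_s=q_s-1\). We use the identity
\begin{equation}\label{eq:addition}
  f(x)f(y)=f(xy)\bigl(1+f(x)+f(y)\bigr).
\end{equation}

In a block of length three, the roots are \(\alpha,\alpha+\beta,\beta\), and
\(\kappa_s=\kappa_t=\kappa\). With \(x=z(\alpha)\) and \(y=z(\beta)\), the
constants are \(a=\kappa f(x)\), \(b=\kappa f(xy)\), and \(c=\kappa f(y)\).
Expanding with (L3) gives
\begin{multline*}
  (\tau_s+a)(\tau_t+b)(\tau_s+c)-(\tau_t+c)(\tau_s+b)(\tau_t+a)\\
  =\bigl(b(\kappa+a+c)-ac\bigr)(\tau_s-\tau_t).
\end{multline*}
This vanishes by~\eqref{eq:addition}.

In a block of length four, we may name the generators and choose the direction
of the move so that the roots are
\(\alpha,\,2\alpha+\beta,\,\alpha+\beta,\,\beta\). The constants are
\[
  a=\kappa_sf(x),\qquad b=\kappa_tf(x^2y),\qquad
  c=\kappa_sf(xy),\qquad d=\kappa_tf(y).
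\]
This time, expansion gives
\begin{multline*}
  (\tau_s+a)(\tau_t+b)(\tau_s+c)(\tau_t+d)
  -(\tau_t+d)(\tau_s+c)(\tau_t+b)(\tau_s+a)\\
  =\bigl(b(\kappa_s+a+c)+c(\kappa_t+d)-ad\bigr)(\tau_s\tau_t-\tau_t\tau_s).
\end{multline*}
By~\eqref{eq:addition} for the pair \((x,xy)\), we have
\(b(\kappa_s+a+c)=\kappa_s\kappa_tf(x)f(xy)\). The scalar on the right is
therefore
\[
  \kappa_s\kappa_t\Bigl(f(xy)\bigl(1+f(x)+f(y)\bigr)-f(x)f(y)\Bigr)=0.
\]
This proves the claim.

Every \(s\in S\) begins some reduced expression of the longest element. For
that expression, \(\beta_1=\alpha_s\) and \(c_1=1\), so the first factor of
\(Y\) is \((q_s+1)e_{P_s}\). Hence \(Y\) is left invariant under every \(P_s\),
and thus under \(G\). It is a multiple of \(e_G\), which proves
Lemma~\ref{lem:hecke}.

\end{document}
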